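\documentclass[reprint,twocolumn,aps,prl,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=magenta]{hyperref}
\newcommand{\T}[1]{|#1|_{\mathbb T}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Proof of multifractality and three-state coexistence in quasiperiodic flat-band lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasiperiodic flat-band lattices have exact mobility edges that are believed to separate localized, extended and multifractal states. These edges are derived from Lyapunov exponents, which do not measure fractal dimensions, and the evidence for multifractality has been numerical. Here we prove the phase diagram for the eigenstates themselves. We treat diamond, cross-stitch and Lieb rings of $N$ cells at any phase offset and any bounded-type frequency, including the golden mean. In the localized and extended regions, every eigenstate occupies $O(\ln^2N)$ cells of real and of dual space, respectively. In the third region, all but $O(N/\ln N)$ eigenstates are multifractal in both spaces: the inverse participation ratio lies between $N^{-1+c}$ and $N^{-c}$ with $c>0$, while the generalized dimension $D_q$ approaches one at small $q$. Exceptions do occur, since this region can contain an exactly extended state. We also give explicit parameters at which each of the three types makes up a positive fraction of the spectrum.
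\end{abstract}

\maketitle

\emph{Introduction.}--- A one-dimensional quasiperiodic lattice can undergo a localization transition~\cite{AA}, and a mobility edge (ME) can divide its spectrum into states of different character. Besides localized and extended states, such lattices are expected to support multifractal states. These are defined by generalized dimensions $D_q$ that lie strictly between zero and one and vary with $q$~\cite{EM}.

Many models with whole energy windows of such states have been proposed~\cite{LXLS,ZZ,Zhou23,Gon23,Zhou25}. Building on flat-band MEs~\cite{DBF}, Li \emph{et al.}~\cite{Li} found lattices in which all three types should coexist, and designed a Rydberg-array measurement of their inverse participation ratios (IPRs). They computed the Lyapunov exponents (LEs) $\gamma_R$ and $\gamma_K$ of real and dual space by Avila's theory~\cite{Avila}, identified multifractal states by the criterion $\gamma_R=\gamma_K=0$~\cite{LiuXia}, and checked the IPRs numerically. That criterion excludes exponential localization in both spaces~\cite{LiuGao}, but it gives no bound on $D_q$, and numerics are still used to settle this point~\cite{Kumar}. Rigorous work has established singular continuous spectrum between exact MEs in related chains~\cite{WZ}, as well as spectral dimensions and transport exponents for Harper-type operators~\cite{BJK,QW,LY}. Analytic results on $D_q$ concern special energies or the strongly modulated Fibonacci chain~\cite{KST,HKW,Mace}. We know of no published answer to the basic question: are the states between these MEs actually multifractal?

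In this Letter, we show that almost all of them are, and we prove the IPR scaling in the other two regions as well. The argument uses no LE criterion and no numerical input. Complete proofs are given in the Supplementary Materials (SM).

\emph{The diamond lattice model and main results.}--- We consider the ring of Ref.~\cite{Li}, with the $A$--$B$ and $A$--$C$ hopping as the energy unit:
\begin{equation}\label{H}
\begin{aligned}
H={}&\sum_{n\in\mathbb Z_N}\big[(a_n^\dagger+a_{n+1}^\dagger)(b_n+c_n)+t\,b_n^\dagger c_n+\mathrm{H.c.}\big]\\
&+\lambda\sum_{n\in\mathbb Z_N}X_n\,c_n^\dagger c_n ,
\end{aligned}
\end{equation}
where $X_n=2\cos2\pi(\theta+n\alpha)$ and $\lambda>0$. The frequency $\alpha$ is a reduced fraction with denominator $N$ whose continued-fraction coefficients are at most $\Lambda$. Ratios of consecutive Fibonacci numbers are the standard example.

A normalized eigenstate has amplitudes $\psi_{s,n}$, $s=a,b,c$, and dual amplitudes $\hat\psi_{s,k}=N^{-1/2}\sum_ne^{2\pi i\alpha kn}\psi_{s,n}$. For $q>0$, $q\ne1$, define
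\begin{equation}
D_q^R=\frac{\ln\sum_{s,n}|\psi_{s,n}|^{2q}}{(1-q)\ln N},\qquad \xi_R=N^{-D_2^R},
\end{equation}
and define $D_q^K$ and $\xi_K$ from $\hat\psi$ in the same way. The quantities $\xi_{R,K}$ are the IPRs, and $D_q$ is nonincreasing in $q$. The two numbers
\begin{equation}
u=E^2-2,\qquad v=2(E+t)/\lambda
\end{equation}
divide the energy axis into the regions $\cL$, $\cE$ and $\cM$ of Table~\ref{tab1}. Their boundaries are the MEs of Ref.~\cite{Li}. They lie at $E=\pm2$ between $\cL$ and $\cM$, at $E=-t\pm\lambda$ between $\cE$ and $\cM$, and at $\lambda(E^2-2)=2|E+t|$ between $\cL$ and $\cE$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\lambda$, $t$, $\Lambda$ and a compact interval $\Sigma$ containing neither $0$ nor $-t$. There are $c,C>0$ such that the following holds for all large $N$, every $\theta$ and every orthonormal eigenbasis.}

\emph{(a) If $\Sigma\subset\cL$, every eigenstate with $E\in\Sigma$ has $|\psi_{s,n}|\le e^{-c\ln^2N}$ outside a set of at most $C\ln^2N$ cells. Moreover $\xi_R\ge c/\ln^2N$ and $\xi_K\le C\ln^2N/N$. For every $q$, $D^R_q\to0$ and $D_q^K\to1$ as $N\to\infty$.}

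\emph{(b) If $\Sigma\subset\cE$, the same holds with real and dual space exchanged.}

\emph{(c) If $\Sigma\subset\cM$, all but at most $CN/\ln N$ eigenstates with $E\in\Sigma$ satisfy, in both spaces,}
\begin{align}
c\le D_q&\le1-c&&(q\ge2),\label{big}\\
D_q&\ge1-Cq-C\frac{\ln\ln N}{\ln N}&&(0<q<1).\label{small}
\end{align}

Equation~\eqref{big} says that these states are neither localized nor extended. Together with Eq.~\eqref{small}, it gives $D_q-D_2\ge c/2$ for a fixed small $q$. No single exponent describes them, so they are multifractal in the strict sense. The theorem also holds for the cross-stitch and Lieb rings of Ref.~\cite{Li}, with the values of $u$ and $v$ listed in SM Sec.~I.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.6}
\caption{The proved phase diagram. The last column refers to energies in the interval $\Sigma$ of the Theorem.}\label{tab1}
\begin{tabular}{c|c|c|c|c}
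\hline\hline
Region & Condition & Real-space IPR & Dual-space IPR & States covered\\ \hline
$\cL$ (localized) & $|u|>\max(2,|v|)$ & $\xi_R\ge c/\ln^2N$ & $\xi_K\le C\ln^2N/N$ & all\\
$\cE$ (extended) & $|v|>\max(2,|u|)$ & $\xi_R\le C\ln^2N/N$ & $\xi_K\ge c/\ln^2N$ & all\\
$\cM$ (multifractal) & $\max(|u|,|v|)<2$ & $N^{-1+c}\le\xi_R\le N^{-c}$ & $N^{-1+c}\le\xi_K\le N^{-c}$ & all but $CN/\ln N$\\
\hline\hline
\end{tabular}
\end{table*}

\emph{One indicator for the three phases.}--- Let $\Delta$ be nearest-neighbor hopping. The amplitude $\phi=\psi_c$ obeys
\begin{equation}\label{nf}
(\Delta-u)(X-v)\phi=w\phi,\qquad w=E(E+t)^2/\lambda .
\end{equation}
Duality exchanges $u$ and $v$, as in related models~\cite{Gon23,LiuGao}. Our main tool is the Gram determinant
\begin{equation}
G_I=\|\phi\|_I^2\|\phi'\|_I^2-|\langle\phi,\phi'\rangle_I|^2
\end{equation}
of two solutions with unit Wronskian on an interval $I$. It is a form of the quantity used in subordinacy theory~\cite{JL}. We study it as a function of the complexified phase.

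In $\cL$, its maximum grows exponentially with $|I|$. An appreciable amplitude at some site forces $G_I$ to be unusually small near that site, and an analytic function can be that small at only a few phases. This gives part (a), and duality gives part (b).

\emph{Origin of multifractality.}--- In $\cM$, the factor $X-v$ has real zeros, so $G_I$ has real poles. Such singularities are known to exclude absolutely continuous spectrum~\cite{SS}. We obtain fractal dimensions from them in three steps.

First, away from its poles, $G_I$ is comparable to a function $g(|I|)$ that obeys the doubling bound $g(2\ell)\le Cg(\ell)$. Consequently, neighboring intervals of similar length carry comparable weight, unless two poles trap the state. Trapping at almost every scale is rare. This proves the lower bounds in Eqs.~\eqref{big} and \eqref{small}.

Second, the residue at a pole forces $g(\ell)$ to grow faster than $\ell^2$, the rate for plane waves, at a positive fraction of all scales.

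Third, at such a scale, a solution with evenly spread weight is essentially unique. It then depends analytically on the phase, and must nearly repeat itself under certain translations. Bessel's inequality allows only $O(N/\ln N)$ orthogonal states to repeat at many scales. All the other states are uneven at many scales and lose entropy at each of them. This proves the upper bound in Eq.~\eqref{big}.

\emph{Three-state coexistence and an exceptional state.}--- For Fibonacci rings with $t=1$ and $1\le\lambda\le5/4$, each of the three regions contains an admissible interval $\Sigma$ with at least $cN$ eigenvalues (SM Sec.~VII). Localized, extended and multifractal states therefore coexist, each as a positive fraction of the spectrum.

Part (c) cannot be extended to all states. Take $N$ even, $t=2\sin\pi\alpha$ and $\lambda>2t$. Then $\psi_{c,n}\propto(-1)^n$ gives an exact eigenstate with $E=t\in\cM$. Its IPR $\xi_R$ is of order $1/N$, and it occupies three dual cells. The same solution exists on the infinite chain, where the formulas of Ref.~\cite{Li} give $\gamma_R=\gamma_K=0$. Vanishing LEs thus locate the multifractal region correctly, but they do not certify an individual state.

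\emph{Conclusion.}--- We have proved that the exact MEs of these flat-band lattices separate states with $D_2\to0$, states with $D_2\to1$, and multifractal states. The results are asymptotic in $N$. We have not evaluated the constant $c$ or shown that $D_q$ converges in $\cM$. Nor have we treated the MEs themselves or the special energies $0$ and $-t$.

\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\bf\large Supplementary materials for:\\ Proof of multifractality and three-state coexistence in quasiperiodic flat-band lattices}
\end{center}

Throughout, $N$ is large. The constants $c,C>0$ may change from line to line, and depend only on the data fixed in the Theorem unless stated otherwise. An interval $I$ of sites has $|I|$ elements, and we call $\|\phi\|_I^2=\sum_{l\in I}|\phi_l|^2$ its \emph{weight}. The shift is $(S\phi)_l=\phi_{l+1}$, and $\T{x}$ is the distance from $x$ to $\mathbb Z$. We use three standard consequences of the bound on the continued fraction of $\alpha$~\cite{KN}.
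\begin{itemize}
\item[(A1)] $\T{j\alpha}\ge c/|j|$ for $0<|j|<N$.
\item[(A2)] Any $\ell\le N$ consecutive phases $\theta+l\alpha$ are $C/\ell$-dense modulo 1, and have discrepancy at most $C\ln(2\ell)/\ell$.
\item[(A3)] For $1\le x\le N$, the least continued-fraction denominator $s\ge x$ satisfies $s\le Cx$ and $\T{s\alpha}\le1/s$.
\end{itemize}

\section*{I. Reduction to a self-dual equation}

For the diamond ring, put $\phi=\psi_c$ and $\chi=\psi_b+\psi_c$. The eigenvalue equations are
\[
\chi_{n-1}+\chi_n=E\psi_{a,n},\qquad
\psi_{a,n}+\psi_{a,n+1}+t\phi_n=E\psi_{b,n},\qquad
\psi_{a,n}+\psi_{a,n+1}+t\psi_{b,n}+\lambda X_n\phi_n=E\phi_n .
\]
Subtract the last two equations, and eliminate $\psi_a$ from the first two. For $E\ne0,-t$ the result is the equivalent system
\begin{equation}\label{pair}
\chi=-A_E(X-v)\phi,\qquad(\Delta-u)\chi=-B_E\,\phi .
\end{equation}
The cross-stitch ring obeys
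\[
\Delta(\psi_a+\psi_b)+t\psi_b+\lambda X\psi_a=E\psi_a,\qquad \Delta(\psi_a+\psi_b)+t\psi_a=E\psi_b .
\]
The Lieb ring with equal backbone hoppings and $t\ne0$ obeys
\[
\lambda X\psi_a+t\psi_b=E\psi_a,\qquad \psi_{c,n-1}+\psi_{c,n}+t\psi_{a,n}=E\psi_{b,n},\qquad \psi_{b,n}+\psi_{b,n+1}=E\psi_{c,n}.
\]
Both reduce to Eq.~\eqref{pair} as well, with the following coefficients.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
Lattice & $\phi$ & $\chi$ & $u$ & $v$ & $A_E$ & $B_E$\\ \hline
Diamond & $\psi_c$ & $\psi_b+\psi_c$ & $E^2-2$ & $2(E+t)/\lambda$ & $\lambda/(E+t)$ & $E(E+t)$\\
Cross-stitch & $\psi_a$ & $\psi_a+\psi_b$ & $E$ & $2(E+t)/\lambda$ & $\lambda/(E+t)$ & $E+t$\\
Lieb & $\psi_a$ & $\psi_b$ & $E^2-2$ & $E/\lambda$ & $\lambda/t$ & $Et$\\
\hline\hline
\end{tabular}
\end{center}
With $w=B_E/A_E\neq0$, we get $(\Delta-u)(X-v)\phi=w\phi$ and $(X-v)(\Delta-u)\chi=w\chi$. On the sequence $e^{2\pi i\theta k}\hat\chi_k$, the operator $X$ acts as hopping and $\Delta$ acts as multiplication by $2\cos2\pi\alpha k$. This sequence therefore solves Eq.~\eqref{nf} with $u$ and $v$ exchanged, with phase $0$, and with boundary twist $2\pi N\theta$.

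From now on $\phi$ denotes either the real-space sequence or this dual sequence, with $u,v$ relabeled in the second case. It is a solution, at a real phase $z=\theta$, of
\begin{equation}\label{rec}
d_{l+1}\phi_{l+1}+d_{l-1}\phi_{l-1}=(ud_l+w)\phi_l,\qquad d_l(z)=2\cos2\pi(z+l\alpha)-v ,
\end{equation}
and it satisfies $\phi_{l+N}=e^{i\vartheta}\phi_l$. The real numbers $\theta$ and $\vartheta$ are the same for all states. On $\Sigma$, both $w$ and $dv/dE$ are bounded away from zero. We write $\|\phi\|$ for the norm over one period. Two further facts follow from Eq.~\eqref{pair}.
\begin{itemize}
\item[(P1)] Every amplitude of the eigenstate in cell $l$ is at most $C\max_{|l'-l|\le1}|\phi_{l'}|$, and $|\phi_l|$ is at most twice the largest amplitude in cell $l$. Thus $c\le\|\phi\|\le C$, and it suffices to prove the amplitude and moment bounds for $\phi$.
\item[(P2)] The vectors $\phi^{(j)}$ are the images of orthonormal vectors under one linear map of norm at most $\sqrt2$. By Bessel's inequality, $\sum_j\|Z\phi^{(j)}\|^2\le2\|Z\|_{\rm HS}^2$ for every $N\times N$ matrix $Z$.
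\end{itemize}

\section*{II. The Gram determinant}

Let $z$ be complex, and let $I$ be an interval with $|I|\ge2$ on which $d_l(z)\ne0$. The solutions of Eq.~\eqref{rec} on $I$ form a plane. The Wronskian $d_ld_{l+1}(\phi_l\phi'_{l+1}-\phi_{l+1}\phi'_l)$ does not depend on $l$. For a pair with Wronskian 1, put
\begin{equation}
\Phi_{ij}(z)=\phi_i\phi'_j-\phi_j\phi'_i,\qquad
G_I(z)=\sum_{i<j\in I}|\Phi_{ij}(z)|^2=\|\phi\|_I^2\|\phi'\|_I^2-|\langle\phi,\phi'\rangle_I|^2 .
\end{equation}
These do not depend on the pair. Explicitly, $\Phi_{ij}=P_{ij}/(d_id_j)$, where
\[
P_{ii}=0,\qquad P_{i,i+1}=1,\qquad P_{i,j+1}=(u+w/d_j)P_{ij}-P_{i,j-1}.
\]
Hence $\Phi_{ij}$ is real for real $z$ and tends to zero as ${\rm Im}\,z\to\pm\infty$. For $i,j\in I$, the product $\Phi_{ij}\prod_{l\in I}d_l$ is a trigonometric polynomial of degree less than $|I|$. We also have
\begin{equation}\label{G1}
G_{I+1}(z)=G_I(z+\alpha),\qquad G_{I'}\le G_I\ \ (I'\subset I),\qquad G_{[l,l+1]}=|d_ld_{l+1}|^{-2}.
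\end{equation}

\noindent\textbf{Lemma 1.} \emph{(i) If $I'\subset I$, every solution satisfies $\|\phi\|_I^2\le(G_I/G_{I'})\|\phi\|_{I'}^2$.}

\emph{(ii) If a nonzero solution satisfies $\|\phi\|^2_{[-10h,10h]}\le\Gamma\|\phi\|^2_{[-h,h]}$, then $G_{[-10h,10h]}\le\Gamma\,(G_{[-10h,h]}+G_{[-h,10h]})$.}

\emph{(iii) At a real phase, a vector that satisfies Eq.~\eqref{rec} in the interior of $I$ up to an error $\mathbf r$ is within $CG_I^{1/2}\|\mathbf r\|$ of a solution.}

\emph{Proof.} (i) Relative to the form $\|\cdot\|_{I'}^2$, the form $\|\cdot\|_I^2$ has two eigenvalues. Both are at least 1, and their product is $G_I/G_{I'}$.

(ii) Choose $\phi'$ with Wronskian 1 and orthogonal to $\phi$ on $I_0=[-h,h]$. For $I\supset I_0$, Cauchy--Schwarz on $I\setminus I_0$ gives $G_I\ge\|\phi\|_{I_0}^2\|\phi'\|_I^2$. On the other hand,
\[
G_{[-10h,10h]}\le\Gamma\|\phi\|_{I_0}^2\big(\|\phi'\|^2_{[-10h,h]}+\|\phi'\|^2_{[-h,10h]}\big).
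\]

(iii) Subtract the particular solution $j\mapsto\sum_{l<j}d_l\Phi_{lj}\mathbf r_l$, and apply Cauchy--Schwarz. \hfill$\square$

\section*{III. The localized and extended regions}

By Sec.~I, parts (a) and (b) both concern Eq.~\eqref{rec} with $|u|>\max(2,|v|)$. The argument follows the ideas of Herman's lower bound and of nonperturbative localization~\cite{Herman,Jit,BG}.

Put $\gamma(x)={\rm arccosh}(|x|/2)$ for $|x|>2$, and $\gamma(x)=0$ otherwise. Then $\int_0^1\ln|d_0(\theta)|\,d\theta=\gamma(v)$, and $\delta=\gamma(u)-\gamma(v)\ge c$. For $|I|=\ell$ and real $\theta$, define
\[
\widetilde G_I(\theta)=e^{-2\gamma(v)\ell}\,G_I(\theta)\prod_{l\in I}d_l(\theta)^2,\qquad \tilde g(\ell)=\max_\theta\widetilde G_I(\theta).
\]
The function $\widetilde G_I$ is a nonnegative trigonometric polynomial of degree at most $2\ell$. The top Fourier coefficient of $P_{0,\ell-1}\prod_{0<l<\ell-1}d_l$ has modulus $\sinh[(\ell-1)\gamma(u)]/\sinh\gamma(u)\ge e^{(\ell-2)\gamma(u)}$. Therefore $ce^{2\delta\ell}\le\tilde g(\ell)\le e^{C\ell}$.

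\emph{Choice of scale.} Take $h_j=18^j11^{j_0-j}\lceil\ln^2N\rceil$ and $\ell_j=11h_j+1$ for $0\le j\le j_0$, so that $\ell_{j+1}=18h_j+1$. If $\ln\tilde g$ increased by less than $\delta(\ell_{j+1}-\ell_j)$ at every step, we would get $\delta\ell_{j_0}\le C\ell_0+C$. This is false when the constant $j_0$ is large. So there is an $h$ of order $\ln^2N$ with
\begin{equation}\label{jump}
\tilde g(18h+1)\ge e^{7\delta h}\,\tilde g(11h+1).
\end{equation}

\emph{Large amplitudes make $\widetilde G$ small.} The set $\{|d_0|<N^{-3}\}$ consists of at most two arcs of length $O(N^{-3/2})$. It contains at most two of the $N$ equally spaced phases $\theta+l\alpha$. Discard the $O(h)$ sites within distance $10h$ of these.

The function $\ln\max(|d_0|,N^{-3})$ has variation $O(\ln N)$ and mean $\gamma(v)+O(1/N)$. Koksma's inequality~\cite{KN} bounds the error of an average by the variation times the discrepancy. With (A2), it gives $\widetilde G_I=e^{o(h)}G_I$ for every $I$ within distance $10h$ of a remaining site $i$.

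Suppose that $|\phi_i|\ge e^{-\delta h}\|\phi\|$. Lemma~1(ii) applies around $i$ with $\Gamma=e^{2\delta h}$. By Eqs.~\eqref{G1} and \eqref{jump}, for all $|j|\le h$,
\begin{equation}\label{dip}
\widetilde G_{[-9h,9h]}\big(\theta+(i+j)\alpha\big)\le e^{2\delta h+o(h)}\,\tilde g(11h+1)\le e^{-4\delta h}\,\tilde g(18h+1).
\end{equation}

\emph{Counting.} Let $\ell=18h+1$, and let $\widetilde G_{[-9h,9h]}$ be maximal at $\theta_0$. The entire function $F(x)=\widetilde G_{[-9h,9h]}(\theta_0+x/\ell)/\tilde g(\ell)$ satisfies $F(0)=1$, and $|F(x)|\le e^{4\pi|x|}$ by Bernstein's inequality. By (A2), one of the phases in Eq.~\eqref{dip} has $|x|\le R$, where $R$ is a constant.

By Jensen's formula, $F$ has at most $C$ zeros $x_a$ in $|x|\le2R$. Dividing them out and using Harnack's inequality gives $|F(x)|\ge c\prod_a|x-x_a|$ for $|x|\le R$. The ring phases have spacing $\ell/N$ in the variable $x$. So all but $C$ of those with $|x|\le R$ satisfy $|F|\ge N^{-C}>e^{-4\delta h}$. Hence $i+j$ is one of at most $C$ sites, and there are at most $Ch$ possible sites $i$.

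With (P1), this proves the first assertion of (a) and (b). It implies $\xi_R\ge c/\ln^2N$ and $D_q^R\to0$ in case (a). It also gives $\sum|\psi_{s,n}|\le C\ln N$, so that $\max|\hat\psi_{s,k}|^2\le C\ln^2N/N$. The claims on $\xi_K$ and $D^K_q$ follow, and case (b) is symmetric.

\section*{IV. The Gram determinant in the multifractal region}

In Secs.~IV--VI we have $|u|,|v|<2$, and $E\in\Sigma$ is an eigenvalue of the ring. Write $v=2\cos2\pi\eta$ with $0<\eta<1/2$. The possible poles for an interval $I$ are the real points $a=\pm\eta-l\alpha$ modulo 1, with $l\in I$. By (A1), each of the two families is $c/|I|$-separated. Let $\rho_I(z)$ be the distance from $z$ to these points, and define
\[
g(\ell)=\max_{{\rm Im}\,z=1/\ell}G_I(z),\qquad|I|=\ell .
\]

\noindent\textbf{Proposition 2.} \emph{The function $g$ is nondecreasing, and $g(2\ell)\le Cg(\ell)$ for $2\le\ell\le N/4$. For $2\le\ell=|I|\le N$, with distances taken modulo 1,}
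\begin{equation}\label{up}
G_I(z)\le g(\ell)\prod_a\Big(1+\frac{C}{\ell^2|z-a|^2}\Big)\le Cg(\ell)\Big(1+\frac1{\ell\rho_I(z)}\Big)^4 .
\end{equation}
\emph{For $2\le\ell\le N/2$ and every real $\theta$ that is not a pole,}
\begin{equation}\label{low}
G_I(\theta)\ge cg(\ell).
\end{equation}

For bounded $\ell$ we have $c\le g(\ell)\le C$ directly. The proposition thus also gives $g(\ell)\le\ell^C$ for $\ell\le N/2$.

\subsection*{IV-1. Upper bound}

Let $\Phi^I=(\Phi_{ij})_{i<j\in I}$ and $y=1/\ell$. The maximum principle and reflection give $G_I\le g(\ell)$ for $|{\rm Im}\,z|\ge y$. With Eq.~\eqref{G1}, this shows that $g$ is nondecreasing.

The variable $\zeta=e^{-2\pi i(z-iy)}$ maps ${\rm Im}\,z<y$ to the unit disc, with $\zeta=0$ corresponding to $-i\infty$. Multiply $\Phi^I$ by the Blaschke factors $b_a=(\zeta-\zeta_a)/(1-\bar\zeta_a\zeta)$ of its poles. The product is holomorphic in the disc, so its squared norm is at most $g(\ell)$. For $|{\rm Im}\,z|\le y$,
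\[
|b_a|^{-2}=1+\frac{(1-|\zeta|^2)(1-|\zeta_a|^2)}{|\zeta-\zeta_a|^2}\le1+\frac{C}{\ell^2|z-a|^2}.
\]
This is the first inequality of Eq.~\eqref{up}. By separation, the product over all poles other than the nearest one of each family is bounded. This gives the second.

Now let the maximum $g(\ell)$ be attained at $z_0$, and consider
\[
F(x)=\big\langle\Phi^I(z_0),\Phi^I(z_0+x/\ell)\big\rangle/g(\ell),
\]
with the inner product linear in its second argument. Then $F(0)=1$ and $|F|^2\le G_I/g(\ell)$. In a fixed disc, $F$ has boundedly many poles, all on ${\rm Im}\,x=-1$. By Eq.~\eqref{up}, it is bounded once they are cleared. By Montel's theorem, every sequence of such functions has a subsequence that converges, away from the limiting poles, to a nonzero meromorphic function. The zeros of that limit are isolated. Arguing by contradiction, for each $R$ we get a $c>0$ such that:
\begin{itemize}
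\item[(N1)] for some $y\in[1/\ell,2/\ell]$, we have $G_I\ge cg(\ell)$ on the segment ${\rm Im}\,z=y$, $|{\rm Re}(z-z_0)|\le R/\ell$;
\item[(N2)] $G_I\ge cg(\ell)$ on some real interval of length $c/\ell$.
\end{itemize}

\subsection*{IV-2. Doubling and lower bound}

We first derive a formula of Chambers type~\cite{Chambers,Gon23}. Let $\mathcal T(z)$ be the trace of the product of the $N$ transfer matrices $\left(\begin{smallmatrix}u+w/d_l&-1\\1&0\end{smallmatrix}\right)$, and put
\[
\Pi(z)=\prod_{l=1}^Nd_l(z)=\pm2(\cos2\pi Nz-\cos2\pi N\eta).
\]
As ${\rm Im}\,z\to\pm\infty$, $\mathcal T$ tends to a constant $\mathcal T_\infty$, which lies in $[-2,2]$ because $|u|<2$. The product $(\mathcal T-\mathcal T_\infty)\Pi$ is a trigonometric polynomial of degree less than $N$ with period $1/N$. It is therefore a constant $w_N$.

The determinant of the $N\times N$ system \eqref{rec} with twist $\vartheta$ is
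\[
\pm(\mathcal T-2\cos\vartheta)\Pi=\pm\big[(\mathcal T_\infty-2\cos\vartheta)\Pi+w_N\big].
\]
It vanishes at the real phase $\theta$, where $|\Pi|\le4$. Hence $|w_N|\le16$. For ${\rm Im}\,z\ge1/N$ we have $|\Pi|\ge2\cosh2\pi-2$, and so $|\mathcal T|<3$. At every such $z$ there is thus a nonzero solution with $\phi_{l+N}=\mu\phi_l$ and $1\le|\mu|\le4$.

Let $h\ge1$ with $20h+1\le N$. Put $I=[-9h,9h]$ and $\ell=18h+1$, and take $y\in[1/\ell,2/\ell]$. For the above solution at $z=iy$, choose $j$ to maximize the periodic function $|\mu|^{-2j/N}\|\phi\|^2_{[j-h,j+h]}$. After translation by $j$, the hypothesis of Lemma~1(ii) holds with an absolute constant $\Gamma$, at a point $z_y$ of height $y$. Equations~\eqref{G1} and \eqref{up} then give
\[
G_I(z_y+j'\alpha)\le G_{[-10h,10h]}(z_y)\le Cg(11h+1)\qquad\text{for all }|j'|\le h .
\]
By (A2), these points are $C/h$-dense in the line ${\rm Im}\,z=y$. Take $R$ large and $y$ as in (N1). One of the points then lies on the segment of (N1), and so
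\[
g(18h+1)\le Cg(11h+1).
\]
Applying this twice and using monotonicity proves the doubling bound.

Finally, apply (N2) at the length $\ell'=\lfloor\ell/C_1\rfloor$, with $C_1$ a large constant. By (A2), every real $\theta$ has a subinterval $I'\subset I$ of length $\ell'$ with $G_{I'}(\theta)\ge cg(\ell')$. Equation~\eqref{G1} and doubling give Eq.~\eqref{low}. For bounded $\ell$, it follows from the last identity in Eq.~\eqref{G1}. \hfill$\square$

\section*{V. Lower bounds on the fractal dimensions}

\subsection*{V-1. Resonant energies are rare}

\noindent\textbf{Lemma 3.} \emph{There is $\nu\ge2$ such that, for $2\le n\le N/4$, an energy interval of length $n^{-\nu}$ contains at most $CN/n$ of the eigenvalues in $\Sigma$.}

\emph{Proof.} Fix an eigenvalue $E_0\in\Sigma$ in the interval. Remove the $O(N/n)$ sites whose phases lie within $1/n$ of $\pm\eta(E_0)$. Cut the rest of the ring into $O(N/n)$ intervals of length at most $n$. By Proposition~2, $G_I\le n^C$ on each of them.

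Let $\mathcal V$ be the space of vectors that solve the $E_0$ equation in the interior of each interval. Its dimension is $O(N/n)$. A vector $\phi$ with eigenvalue $E$ solves that equation up to an error $C|E-E_0|\,\|\phi\|$. If $\nu$ is large, Lemma~1(iii) puts $\phi$ within $\|\phi\|/2$ of $\mathcal V$. Now apply (P1) and (P2), with $Z$ the projection onto $\mathcal V$. \hfill$\square$

\medskip
Fix a small constant $\delta_0>0$. Consider the \emph{scales} $n=2^k$ with $1\le k\le k_0=\lfloor\log_2(N/100)\rfloor$. Call $n$ \emph{resonant} if $\T{2\eta-j\alpha}<\delta_0/n$ for some $|j|\le8n$.

\medskip
\noindent\textbf{Lemma 4.} \emph{There is $\epsilon>0$ such that all but $CN/\ln N$ states with $E\in\Sigma$ have both of these properties:}
\begin{itemize}
\item[(R1)] \emph{at least $\epsilon k_0$ scales are nonresonant;}
\item[(R2)] \emph{$\T{2\eta-j\alpha}\ge N^{-\nu}$ for all $|j|\le N/\ln N$.}
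\end{itemize}

\emph{Proof.} Note that $\eta$ is a bi-Lipschitz function of $E\in\Sigma$. Property (R2) fails only on $O(N/\ln N)$ intervals of length $O(N^{-\nu})$. By Lemma~3, each holds $O(1)$ eigenvalues.

For (R1), fix the set of nonresonant scales, with fewer than $\epsilon k_0$ elements. We cover the compatible values of $2\eta$, one scale at a time, by intervals of length at most $2^{-k}$. At a resonant scale we use the intervals of radius $\delta_02^{-k}$ about the points $j\alpha$. At a nonresonant scale we bisect. By (A1), each step multiplies the number of intervals by at most $C$.

If $2^k$ and $2^{k+1}$ are both resonant, then (A1) and the smallness of $\delta_0$ force the same $j$ at both scales. The number of intervals then does not increase. So the final cover has at most $C^{2\epsilon k_0+1}$ intervals, each of length $O(1/N)$.

Summing over the possible sets of nonresonant scales gives at most $CN^{\epsilon'}$ intervals, where $\epsilon'\to0$ as $\epsilon\to0$. By Lemma~3 they hold at most $CN^{\epsilon'+1-1/\nu}$ eigenvalues. Choose $\epsilon$ so that $\epsilon'<1/(2\nu)$. \hfill$\square$

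\medskip
From now on we consider only states that satisfy (R1) and (R2).

\subsection*{V-2. A single pole cannot trap the state}

\noindent\textbf{Lemma 5.} \emph{Let $\phi$ solve Eq.~\eqref{rec} on $\Omega=[i-3n,i+3n]$ at a real phase, and let $0<\rho\le\delta_0$. Suppose that at most one site $l_*\in\Omega$ has its phase within $\rho$ of $\pm\eta$. Then some interval $I\subset\Omega$ avoids $l_*$, contains one of the end blocks $[i-3n,i-2n]$ and $[i+2n,i+3n]$, and satisfies $\|\phi\|_I\ge c\|\phi\|_{[i-n,i+n]}$.}

\emph{Proof.} Remove $l_*$ from $\Omega$, if there is such a site. If $l_*\notin[i-n,i+n]$, take the piece that contains $[i-n,i+n]$. Otherwise each of the two pieces contains an end block. Since $\delta_0$ is small, $|ud_{l_*}|\le|w|/2$. Equation~\eqref{rec} at $l_*$ then gives $|\phi_{l_*}|\le C(|\phi_{l_*-1}|+|\phi_{l_*+1}|)$, and we take the piece of larger weight. \hfill$\square$

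\medskip
At a nonresonant scale $n$, Lemma~5 applies with $\rho=\delta_0/(2n)$, for every $i$ and every real phase. Indeed, (A1) excludes two such sites of the same family, and nonresonance excludes two of opposite families. Proposition~2 gives $G_I\le Cg(n)$, and $G_{I'}\ge cg(n)$ for the end block $I'$. By Lemma~1(i),
\[
\|\phi\|^2_{[i-3n,i+3n]}\ge(1+c)\|\phi\|^2_{[i-n,i+n]} .
\]
Let $n_*=2^{k_*}$ be the largest nonresonant scale. By (R1), we can iterate this inequality over at least $\epsilon k_0/2$ scales with successive ratios at least 4. Hence
\begin{equation}\label{spread}
\|\phi\|^2_{[i-3n_*,i+3n_*]}\ge N^{c}|\phi_i|^2 .
\end{equation}
For an eigenstate this gives $\max_i|\phi_i|^2\le CN^{-c}$, which proves the lower bound in Eq.~\eqref{big}.

Next take $n=\lfloor N/(6\ln N)\rfloor$ and $\rho=N^{-\nu}/2$, and let $i$ maximize $|\phi_i|$. By (R2), Lemma~5 applies. It gives an interval with $|I|>n$ and $\|\phi\|_I^2\ge c/N$, on which $G_I\le N^C$ by Eq.~\eqref{up}. Since $G_{[l,l+1]}\ge4^{-4}$, Lemma~1(i) gives $|\phi_l|^2+|\phi_{l+1}|^2\ge N^{-C}$ throughout $I$. Therefore $\sum_l|\phi_l|^{2q}\ge cN^{1-Cq}/\ln N$ for $0<q<1$. This proves Eq.~\eqref{small}.

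\section*{VI. Upper bound on the fractal dimensions}

\subsection*{VI-1. Scales of anomalous growth}

\noindent\textbf{Lemma 6.} \emph{There are constants $\sigma,c_1>0$ such that at least $c_1\ln N$ values of $k\le k_*$ satisfy}
\begin{equation}\label{growth}
g(2^{k+i})\ge2^{(2+\sigma)i}g(2^k)\qquad\text{for }0\le i\le k_*-k .
\end{equation}

\emph{Proof.} Take the phase $z=\eta$, so that $d_0=0$. Put $I=[0,3n_*]$ and $\ell=|I|$. By (A1) and nonresonance, all other poles for $[-3n_*,3n_*]$ are at distance at least $c/n_*$ from $\eta$. Define
\[
\phi^+_l=0\ \ (l<0),\qquad\phi^+_0=1/w,\qquad\phi^+_l=P_{0l}/d_l\ \ (l>0).
\]
This solves Eq.~\eqref{rec} on $[-3n_*,3n_*]$. Equation~\eqref{spread} holds at every real phase, so $\sum_{0<l\le3n_*}|\phi_l^+|^2\ge cN^c$.

As $\theta\to\eta$, we have $d_0\Phi_{0l}\to\phi_l^+$ for $l>0$. Meanwhile the first bound in Eq.~\eqref{up} gives $d_0^2G_I\le Cg(\ell)/\ell^2$. With doubling, we obtain $g(n_*)\ge n_*^2N^{2\sigma}$ for some $\sigma>0$.

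The rest is Pliss's argument~\cite{Pliss}. Put $A_k=\ln g(2^k)-(2+\sigma)k\ln2$ and $B_k=\min_{k\le j\le k_*}A_j$. Then $B_{k_*}-B_1\ge\sigma\ln N-C$. The sequence $B_k$ increases from $k$ to $k+1$ only if $A_k=B_k$, and then by at most $A_{k+1}-A_k\le C$. So $A_k=B_k$ for at least $c_1\ln N$ values of $k$, and this equality is Eq.~\eqref{growth}. \hfill$\square$

\subsection*{VI-2. Evenly spread solutions repeat}

Let $n=2^k$ and let $r\le k$ be an integer. Consider an interval divided into consecutive blocks of length $2^{-r}n$. We call $\phi$ \emph{even} on this interval if the block weights are positive and differ by factors of at most $1+1/r$. Let $s_{k,m}$ be the least continued-fraction denominator of $\alpha$ that is at least $4^mn$. Define the averaging operators
\begin{equation}
M_{k,m}=2^{-m}\sum_{j=1}^{2^m}S^{2js_{k,m}} .
\end{equation}

\noindent\textbf{Lemma 7.} \emph{Given $m_0$, the following holds for all large $r$. Suppose that $r\le k$ and $16^rn\le N$, and that $g(2^in)\ge2^{(2+\sigma)i}g(n)$ for $0\le i\le r$. Let $\phi$ solve Eq.~\eqref{rec} on $\mathbb Z$ at a real phase $\theta$, and let it be even on $[0,2^rn)$. Then}
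\begin{equation}\label{repeat}
\|M_{k,m}\phi\|^2_{[0,mn)}\ge\tfrac12\|\phi\|^2_{[0,n)}\qquad\text{\emph{for some} }m_0\le m\le r .
\end{equation}

\emph{Proof.} We use a rescaling limit, in the spirit of cocycle renormalization~\cite{AK}. Suppose there are counterexamples along a sequence $r\to\infty$. All limits below are taken along subsequences. Normalize $\|\phi\|_{[0,n)}=1$. For fixed $L$ and for $0\le s=O(n)$, evenness gives
\begin{equation}\label{even}
\|\phi\|^2_{[s,s+Ln)}\to L .
\end{equation}

\emph{Step 1: a half-line without poles.} Suppose that $n\T{\theta+l\alpha-\eta}\to0$ for some sites $0\le l=O(n)$. Translate $\phi$ by a fixed multiple of $n$, so that these sites become negative. Do the same for $-\eta$. By (A1), we may then assume that
\begin{equation}\label{free}
\liminf\,n\rho_{[0,Ln)}(\theta)>0\qquad\text{for every }L .
\end{equation}
Equation~\eqref{even} is unaffected.

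\emph{Step 2: a holomorphic basis.} Write $z=\theta+x/n$. Let $o_1,o_2$ be a real orthonormal basis of the solutions on $[0,n)$ at $x=0$. With all sums over $[0,n)$, define
\[
W(x)=\sum_{i,j}o_{1,i}\,o_{2,j}\Phi_{ij}(z),\qquad
e_1(x)_l=\frac1W\sum_jo_{2,j}\Phi_{lj}(z),\qquad
e_2(x)_l=\frac1W\sum_io_{1,i}\Phi_{il}(z).
\]
We have $|W|^2\le G_{[0,n)}(z)$, with equality at $x=0$. By Proposition~2, Eq.~\eqref{free} and Cauchy's estimate, there is a fixed disc $U$ about $0$ that is free of the poles for $[0,n)$, and on which $cg(n)\le|W|^2\le Cg(n)$. In this proof the constants may depend on the sequence.

The sequences $e_1,e_2$ are solutions, with Wronskian $1/W$, and they are real for real $x$. They satisfy $\langle o_a,e_b\rangle_{[0,n)}=\delta_{ab}$. So a solution $\varphi$ at phase $x$ has the \emph{coordinates} $\langle o_a,\varphi\rangle_{[0,n)}$ in this basis.

On $[0,Ln)$, the norm of $e_a(x)$ is at most $C\,G_{[0,Ln)}^{1/2}/|W|$. By Eq.~\eqref{up} and doubling, it is bounded for each fixed $L$, apart from boundedly many real poles. By Montel's theorem, the entries of the matrices
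\[
Q_L(x)_{ab}=\sum_{0\le l<Ln}e_a(x)_l\,e_b(x)_l\quad(L=1,2,4,\dots),\qquad
\mathcal A_m(x)_{ab}=\langle o_a,S^{s_{k,m}}e_b(x)\rangle_{[0,n)}
\]
converge to meromorphic functions on $U$, which we denote by the same symbols. The convergence is locally uniform away from the limiting poles. Call a real $x\in U$ \emph{regular} if it is not a limiting pole for any $L$. By Eq.~\eqref{free}, $0$ is regular. At regular points $Q_1$ is positive definite, and Eq.~\eqref{low} with the growth hypothesis gives
\begin{equation}\label{det}
\det Q_L(x)=\lim G_{[0,Ln)}/W^2\ge cL^{2+\sigma}.
\end{equation}

\emph{Step 3: uniqueness.} At a regular point $x$, call $p\in\mathbb C^2$ \emph{balanced} if $p^\dagger Q_L(x)p=L$ for all $L$. Suppose there were two independent real balanced vectors, or one balanced vector with independent real and imaginary parts. Then $\det Q_L(x)=O(L^2)$, which contradicts Eq.~\eqref{det}. So the balanced vectors at $x$, if there are any, are the unimodular multiples of one real vector.

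Translation by $s_{k,m}$ changes $x$ by an amount that tends to some $\omega_m$. By (A1) and (A3), $0<|\omega_m|\le4^{-m}$. Keep infinitely many $m$ for which $\omega_m$ has the same sign, say positive. For small $\varepsilon>0$, let $\mathcal X$ be the set of finite sums of these $\omega_m$ that lie in $(0,\varepsilon)$. This set is dense in $(0,\varepsilon)$.

Each $x\in\mathcal X$ corresponds to a translate $S^s\phi$ with $0\le s=O(n)$. By Eq.~\eqref{free}, $x$ is regular. By Eq.~\eqref{even}, the coordinates of the translate converge to a balanced vector at $x$.

\emph{Step 4: analytic dependence.} By Eq.~\eqref{det}, there is an $L$ for which $\mathcal D=Q_L/L-Q_1$ is nonzero at $x=0$. Choose $\varepsilon$ so small that, on $(0,\varepsilon)$, the matrix $\mathcal D$ is analytic and nonzero, and $\det\mathcal D$ has no zeros or vanishes identically.

A real balanced vector is a null vector of the quadratic form $\mathcal D$. So $\det\mathcal D\le0$ on $\mathcal X$, and hence on $(0,\varepsilon)$. The null lines of $\mathcal D$ thus form one or two real analytic branches. Span each branch by an analytic vector $p(x)$ with $p^TQ_1p=1$.

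One of these vectors is balanced at infinitely many points of $\mathcal X\cap[\varepsilon/3,2\varepsilon/3]$. By the identity theorem, $p(x)^TQ_L(x)p(x)=L$ then holds identically on $(0,\varepsilon)$, for all $L$. So $p(x)$ is the balanced vector at every $x\in\mathcal X$.

\emph{Step 5: the sign.} Fix one of the retained $m$, with $\omega_m<\varepsilon/2$. The real matrix $\mathcal A_m(x)$ sends the coordinates of one translate of $\phi$ to those of the next. By Step 3,
\[
\mathcal A_m(x)p(x)=\pm\,p(x+\omega_m)\qquad\text{for }x\in\mathcal X\cap(0,\varepsilon-\omega_m).
\]
One sign occurs at infinitely many points of a compact subinterval. Both sides are meromorphic, so the same sign holds on the whole interval, even across the poles of $\mathcal A_m$. It cancels in any even number of steps.

Now fix $x_1\in\mathcal X\cap(0,\varepsilon/2)$, with corresponding translate $\varphi=S^s\phi$ and limiting coordinates $e^{i\beta}p(x_1)$. Let $m$ be large and $1\le j\le2^m$. Then $S^{2js_{k,m}}\varphi$ has limiting coordinates $e^{i\beta}p(x_1+2j\omega_m)$, and $2j\omega_m\le2^{1-m}$. The function $p$ is Lipschitz near $x_1$. So are the restrictions of $e_a(x)$ to $[0,n)$, uniformly along the sequence, by Cauchy's estimate. Hence
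\[
\limsup\|M_{k,m}\varphi-\varphi\|_{[0,n)}\le C2^{-m},
\]
with $C$ independent of $m$. Also $\|\varphi\|_{[0,n)}\to1$.

The block $[0,n)$ of $\varphi$ lies within $O(n)$ sites to the right of the original origin. For a fixed large $m\ge m_0$, Eq.~\eqref{repeat} therefore holds for all large $r$ in the sequence. This is a contradiction. \hfill$\square$

\subsection*{VI-3. Few states can repeat at many scales}

Put $\bar k=\lceil\log_2N\rceil$. Fix $m_0$ so large that $\bar k\sum_{m\ge m_0}m2^{-m}\le(c_1/32)\ln N$. Then fix a large $r\ge3$ for which Lemma~7 holds. Constants may now depend on $r$.

Normalize $\|\phi\|=1$, and regard $|\phi_l|^2$, $0\le l<N$, as a probability distribution on $[0,2^{\bar k})$. Let $\mathcal S_k$ be the Shannon entropy of the weights of its dyadic blocks of length $2^k$. The numbers $\beta_k=\ln2-\mathcal S_k+\mathcal S_{k+1}$ are nonnegative, and their sum is $\bar k\ln2-\mathcal S_0$.

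At scale $n=2^k$, consider the dyadic blocks $\mathcal B$ of length $4^rn$, each divided into $8^r$ blocks of length $2^{-r}n$. The chain rule for entropy gives
\[
\sum_{i=k-r}^{k+2r-1}\beta_i=\sum_{\mathcal B}\|\phi\|_{\mathcal B}^2\,{\rm KL}(\mathcal B).
\]
Here ${\rm KL}(\mathcal B)$ is the relative entropy of the normalized sub-block weights with respect to the uniform distribution. If $\phi$ is not even on $\mathcal B$, then ${\rm KL}(\mathcal B)\ge c$. The total weight of the uneven blocks, summed over all scales, is therefore at most $C(\bar k\ln2-\mathcal S_0)$.

Call a state \emph{exceptional} if $\mathcal S_0\ge(1-\epsilon_1)\ln N$, where $\epsilon_1$ is a small constant. For such a state, the uneven blocks carry more than half the weight at no more than $(c_1/4)\ln N$ scales. By Lemma~6, there are then at least $(c_1/2)\ln N$ scales at which the hypotheses on $k$ and $g$ in Lemma~7 hold and the even blocks carry at least half the weight.

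Take one such scale. An even block $\mathcal B$ consists of $4^r$ intervals $[jn,(j+1)n)$. For all but the last $2^r$ of them, the window $[jn,jn+2^rn)$ lies in $\mathcal B\cap[0,N)$, so Lemma~7 applies to $S^{jn}\phi$. These intervals carry at least half the weight of $\mathcal B$. Each site lies in at most $m$ of the windows $[jn,jn+mn)$. Summing Eq.~\eqref{repeat} over $j$ gives
\[
\sum_{m=m_0}^rm\|M_{k,m}\phi\|^2\ge\tfrac18 .
\]
Every exceptional state thus satisfies $\langle\phi,Y\phi\rangle\ge(c_1/16)\ln N$, where
\[
Y=\sum_{k\ge1:\ 16^r2^k\le N}\ \sum_{m=m_0}^rm\,M_{k,m}^\dagger M_{k,m}=y_0+Y',\qquad Y'=\sum_{0<|l|<N/2}y_lS^l .
\]
Here $S$ is the unitary shift on the twisted ring. The $N\times N$ matrix $Y$ is the same for all states.

The constant term of $M_{k,m}^\dagger M_{k,m}$ is $2^{-m}$, so $y_0\le(c_1/32)\ln N$. Exceptional states therefore have $\|Y'\phi\|\ge(c_1/32)\ln N$.

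Each $k$ contributes at most $C$ shifts to $Y'$, with bounded coefficients and with $c2^k\le|l|\le C2^k$. Each $l$ thus arises from boundedly many $k$. It follows that
\[
\|Y'\|_{\rm HS}^2=N\sum_l y_l^2\le CN\ln N .
\]
By (P1) and (P2), the number of exceptional states is at most $CN\ln N/\ln^2N=CN/\ln N$.

For every other state, Jensen's inequality gives $\sum_l|\phi_l|^4\ge e^{-\mathcal S_0}\ge N^{-1+\epsilon_1}$. So $D_q\le D_2\le1-\epsilon_1/2$ for $q\ge2$. Applying Secs.~V and VI in both spaces completes the proof of part (c). \hfill$\square$

\section*{VII. Three-state coexistence and the exceptional state}

\subsection*{VII-1. All three regions are populated}

Consider Fibonacci diamond rings with $t=1$ and $1\le\lambda\le5/4$. Put $E_+=\lambda^{-1}+\sqrt{\lambda^{-2}+2\lambda^{-1}+2}$, which lies in $[2.85,3.24]$. Then
\[
\cM\supset(-2,0),\qquad\cE\supset(\lambda-1,E_+),\qquad\cL\supset(E_+,\infty).
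\]
The normalized eigenvalue counting measures converge weakly to the density of states (DOS) of the infinite golden-mean chain, because their moments converge by equidistribution. We use two standard facts on ergodic operators~\cite{AS,PF}. The support of the DOS is the spectrum. An atom of the DOS is, for almost every phase, an eigenvalue of infinite multiplicity.

At $\lambda=0$ the upper band is $[1,(1+\sqrt{33})/2]$, and its Bloch waves have at most half their weight on sublattice $C$. Along the chain, $X_n$ has mean $0$ and mean square $2$. Take long normalized wave packets $\Psi$ of these Bloch waves, at band energy $E_0$. They satisfy $\langle H\rangle\to E_0$ and $\limsup\|(H-E_0)\Psi\|\le\lambda$. The top of the band shows that the spectrum extends beyond $3.37>E_+$, so it meets $\cL$. The choice $E_0=1.55$ shows that it meets $[1.55-\lambda,1.55+\lambda]\subset\cE$.

The state $\Psi$ with $\psi_{b,n}=-\psi_{c,n}=1/\sqrt2$ in a single cell has $\|(H+1)\Psi\|=\lambda|X_n|/\sqrt2$. This can be made arbitrarily small, so $-1$ is in the spectrum. At $E=-1$ the eigenvalue equations force $X_n\psi_{c,n}=0$. For almost every phase they leave at most two independent solutions, so the DOS has no atom there. A punctured neighborhood of $-1$, contained in $\cM$, therefore has positive DOS.

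In each region we can thus choose an admissible $\Sigma$ whose interior has positive DOS. It contains at least $cN$ eigenvalues for large $N$.

\subsection*{VII-2. An extended state in $\cM$}

Take $0<\alpha<1$, $E=t=2\sin\pi\alpha$ and $\lambda>2t$. Then $u=-2\cos2\pi\alpha$ and $v=4t/\lambda$, so $E\in\cM$. For $\phi_n=(-1)^n$ we have $\Delta\phi=-2\phi$ and $\Delta(X\phi)=uX\phi$. Hence
\[
(\Delta-u)(X-v)\phi=(2+u)v\,\phi=\frac{4t^3}{\lambda}\phi=w\phi .
\]
Equation~\eqref{pair} reconstructs an eigenstate of the ring for even $N$, and a bounded solution on the infinite chain. All its amplitudes are bounded, $|\psi_{c,n}|$ is constant, and it contains only three Fourier modes.

\end{document}
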